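# Transformerless synthesis with more than two terminals: a characterization, and why it cannot be algebraic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bott and Duffin characterized the admittances of two-terminal networks of resistors, inductors and capacitors. We treat any number of terminals, at all frequencies at once. We give necessary and sufficient conditions for a rational matrix to be a limit of transformerless admittances, and we show that every such matrix becomes exactly realizable after arbitrarily small losses are added. For stable matrices this gives an algorithm that decides exact realizability, and builds a network, outside a threshold set of measure zero. We also prove a sharp logarithmic inequality for transfer admittances. It implies that no finite system of polynomial conditions characterizes transformerless multiports, even for two ports and McMillan degree two.

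## 1. The problem and previous work

Which rational matrices are admittances of networks of positive resistors, inductors and capacitors, without transformers? The main known results are these.

* For two terminals, the answer is the positive-real functions (Bott and Duffin [2], following Brune [4]).
* If ideal transformers are allowed, the answer is the symmetric positive-real matrices (McMillan and others; see [12]).
* Without transformers, the matrix must also be realizable by resistors at each real $s>0$. This gives sign conditions and Cederbaum's paramountcy condition [6].
* Fialkow and Gerst [7] characterized a single voltage transfer function, with the rest of the matrix left free. Synthesis procedures exist for special classes of three-terminal matrices, for example [9].
* At one fixed frequency, the multi-terminal problem was solved by Milton and Seppecher [11] and by Rote [13].

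To my knowledge, no necessary and sufficient condition for the whole matrix function was known for three or more terminals.

Our use of superposition follows, and some other steps resemble, the synthesis of spring–mass networks by Guevara Vasquez, Milton and Onofrei [8], which builds on [5]. They split an energy into rank-one terms, realize each term by a gadget near the convex hull of the terminals, and superpose the gadgets. They remove degeneracies by adding a weak complete graph.

An electrical network has no geometry, so we give it one: **we place each node at its vector of potentials at several real frequencies.** The network then becomes a web under tension inside a fixed convex set. Superposing rank-one gadgets compresses this web to bounded size. A weak complete graph then turns approximate synthesis into exact synthesis.

## 2. Definitions and results

### Networks

A *network* is a finite multigraph in which each edge $e$ has admittance $y_e(s)=c_es^{k_e}$, with $c_e>0$ and $k_e\in\{-1,0,1\}$. For a function $f$ on the nodes, let $\Delta_ef$ be its difference across $e$. The current injected at $v$ is $J_f(v)=\sum_{e=vv'}y_e(s)(f(v)-f(v'))$. Green's identity reads
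$$E_s(f,g):=\sum_e y_e(s)\,\Delta_ef\,\Delta_eg=\sum_v g(v)J_f(v).\tag{1}$$
We write $E_s(f)=E_s(f,f)$.

Choose distinct terminals $0,1,\dots,n$, and discard components that contain none of them. Let $H_i(s)$ be the potential that equals $1$ at terminal $i$, equals $0$ at the other terminals, and injects no current elsewhere. The *admittance* is the $n\times n$ matrix $Y_{ij}=E_s(H_i,H_j)$, $1\le i,j\le n$. For $s>0$ we have $H_i\ge0$, $\sum_{i\ge1} H_i\le1$, and
$$u^TY(s)u=\min\{E_s(f): f(0)=0,\ f(i)=u_i\}.\tag{2}$$

More generally, an *$n$-port* is a connected network with $n$ node pairs $(a_i,b_i)$, whose nodes may coincide. Let $x_i$ be the potential of a unit current from $a_i$ to $b_i$. The *impedance* is $Z_{ij}=E_s(x_i,x_j)$, and for $s>0$
$$u^TZ(s)u=\max_f\Big\{2\sum_i u_i\big(f(a_i)-f(b_i)\big)-E_s(f)\Big\}.\tag{3}$$
The pairs $(i,0)$ give $Z=Y^{-1}$. We work with terminals unless ports are mentioned.

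All matrix functions below are symmetric and rational, with real coefficients. Such a matrix is called

* *realizable* if some network has exactly this matrix;
* *approximable* if it is a pointwise limit on $(0,\infty)$ of realizable matrices;
* *positive real* (PR) if it is analytic, with positive semidefinite real part, in $\operatorname{Re}s>0$;
* *stable* if it has no pole in $\operatorname{Re}s\ge0$ or at $\infty$.

Realizable matrices are PR. They form a convex cone in the terminal setting, because joining two networks at their terminals adds their admittances. This is the *superposition principle*.

Let $e_1,\dots,e_n$ be the standard basis of $\mathbb R^n$, and put $e_0=0$. Define
$$L=\sum_{0\le i<j\le n}(e_i-e_j)(e_i-e_j)^T,\qquad \varphi_\varepsilon(s)=\frac{s+\varepsilon}{1+\varepsilon s},\qquad s_j=1+\frac1j .$$
Thus $L$ is the admittance of unit resistors joining all pairs of terminals.

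For $m\ge1$ put $N=nm$. Write points of $\mathbb R^N$ as $x=(x_1,\dots,x_m)$ with $x_j\in\mathbb R^n$, and put $t_i=(e_i,\dots,e_i)$.

### Two criteria

**Monotone inequalities.** Let $T$ be the open simplex with vertices $e_0,\dots,e_n$, and let $\Omega=T^m\cup\{t_0,\dots,t_n\}$. Call a map $\Phi=(\Phi_1,\dots,\Phi_m):\Omega\to\mathbb R^N$ *monotone* if
$$\sum_{j=1}^m s_j^k\,\big(\Phi_j(x)-\Phi_j(x')\big)\cdot(x_j-x'_j)\ge0\qquad(x,x'\in\Omega,\ k=-1,0,1).\tag{4}$$
Put
$$\langle\Phi,Y\rangle=\sum_{j=1}^m\sum_{i=1}^n\big(\Phi_j(t_i)-\Phi_j(t_0)\big)\cdot Y(s_j)e_i .$$

**Linear matrix inequalities.** Put
$$\eta=\frac1{100N^2},\qquad h=\eta^{4N+8},\qquad \Gamma=h\mathbb Z^N\cap[-1,2)^N,$$
and let $B(x)=\{p\in\Gamma:|p-x|_\infty<2\eta\}$.

Let $\mathcal F$ be the space of real functions on $\Gamma$ that are constant on each $B(t_i)$ and vanish on $B(t_0)$. For $f\in\mathcal F$, let $u(f)\in\mathbb R^n$ list its values on $B(t_1),\dots,B(t_n)$.

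Let $\psi$ be the continuous function that equals $0$ on $(-\infty,2\eta]$, equals $1$ on $[1-2\eta,\infty)$, and is affine in between. Then $\chi_{ji}(p)=\psi(p_{j,i})$ belongs to $\mathcal F$, and $u(\chi_{ji})=e_i$.

For unknowns $c^k_{pq}\ge0$, put
$$E^c_s(f)=\sum_{k=-1}^1\ \sum_{\{p,q\}\subset\Gamma}c^k_{pq}\,s^k\,(f(p)-f(q))^2 .$$
The system $\mathrm{LMI}_m(Y)$ requires, for $j=1,\dots,m$,
$$E^c_{s_j}(f)\ge u(f)^T\big(Y(s_j)-\tfrac1mI\big)u(f)\quad\text{for all } f\in\mathcal F,\tag{5}$$
$$\sum_{i=1}^nE^c_{s_j}(\chi_{ji})\le\big(1+\tfrac1m\big)\operatorname{tr}Y(s_j)+\tfrac1m.\tag{6}$$
This is a finite semidefinite feasibility problem in $c$.

### What is new

**Theorem 1 (characterization).** For a matrix $Y$ with no pole on $(0,\infty)$, the following are equivalent.

* (a) $Y$ is approximable.
* (b) $Y\circ\varphi_\varepsilon+\varepsilon L$ is realizable for every $\varepsilon\in(0,1)$.
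* (c) $\langle\Phi,Y\rangle\ge0$ for every $m$ and every monotone $\Phi$.
* (d) $\mathrm{LMI}_m(Y)$ is feasible for every $m$.

If $Y$ is stable, they are also equivalent to:

* (e) $Y+\varepsilon L$ is realizable for every $\varepsilon>0$.

**Theorem 2 (exact synthesis).** For stable $Y$, the number
$$\mu(Y)=\inf\{\langle\Phi,Y\rangle:\ m\ge1,\ \Phi\text{ monotone},\ \langle\Phi,L\rangle=1\}$$
is finite, and the following hold.

1. $\mu(Y)>0$ if and only if $Y$ has a realization containing a resistor between every pair of terminals.
2. $\mu(Y)<0$ if and only if $Y$ is not approximable.
3. If $Y$ has rational coefficients, $\mu(Y)$ is computable to any precision. An algorithm decides realizability whenever $\mu(Y)\ne0$, and outputs a network if $\mu(Y)>0$.
4. The set $\{\mu=0\}$ is closed and has measure zero in every finite-dimensional space of stable matrices that contains $L$. An example is the space of stable matrices with a given denominator.

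**Theorem 3 (a logarithmic constraint).** If $Y$ is approximable, $s>0$ and $Y_{12}(s)\ne0$, then
$$\left|\frac{sY_{12}'(s)}{Y_{12}(s)}\right|\le1+\log\frac{\sqrt{Y_{11}(s)Y_{22}(s)}}{|Y_{12}(s)|}.\tag{7}$$
The bound is best possible for every value of the ratio on the right.

**Theorem 4 (no algebraic criterion).** For $\lambda\ge3$ and $0<\varepsilon\le\frac12$, let
$$Y_{\lambda,\varepsilon}=\begin{pmatrix}2\lambda&-\lambda\\-\lambda&\lambda+g\end{pmatrix},\qquad g(s)=\varepsilon^2+\Big(\frac{s-1}{s+1}\Big)^2 .$$
This matrix is stable and PR, and at each $s>0$ it is the admittance of a resistor triangle. For fixed $\varepsilon$, it is realizable with three terminals for all large $\lambda$. But $Y_{\lambda,\varepsilon}^{-1}$ is not approximable, even by general two-ports, if
$$\lambda<\tfrac1{20}\,\varepsilon^2e^{1/(4\varepsilon)} .$$
Consequently, for every $n\ge2$, neither the realizable nor the approximable $n\times n$ matrices of McMillan degree at most two form a semialgebraic set. This holds both for terminals and for ports.

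So no finite list of polynomial conditions on the coefficients can solve the problem, even with quantifiers over frequencies or over auxiliary real unknowns. In particular, the sequence in (d) cannot be replaced by one linear matrix inequality.

**Theorem 5 (general ports).** Let $Z$ have no pole on $(0,\infty)$, and scale it so that $Z_{ii}<1$ on $[1,2]$. Then $Z$ is approximable by $n$-ports if and only if, for every $m$, some $n$-port with at most $|\Gamma|$ nodes has impedance within $1/m$ of $Z$ at $s_1,\dots,s_m$, in operator norm.

Moreover, an algorithm decides exact $n$-port realizability for all inputs with rational coefficients in an open dense set of stable matrices. Here the topology is that of uniform convergence on $\operatorname{Re}s>0$.

**What is not settled.** I do not decide exact realizability on the threshold $\mu=0$, or on the exceptional set in Theorem 5. For approximable matrices with poles on the imaginary axis or at infinity, exact synthesis is obtained only after adding the losses in (b). The algorithms are far too large for practical use.

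## 3. From approximate to exact synthesis

We use the Bott–Duffin theorem [2]: *every scalar PR rational function is the admittance of a two-terminal network.* The zero function is an open circuit.

**Lemma 6.** If PR matrices $W_\nu$ converge to a rational matrix $Y$ at every $s_j$, then they converge to $Y$ locally uniformly in $\operatorname{Re}s>0$.

*Proof.* For real $u$, the functions $u^TW_\nu u$ have nonnegative real part and are bounded at $s_1$. Hence they are locally uniformly bounded. By polarization, so are the entries of $W_\nu$. Since $s_j\to1$, Vitali's theorem and the identity theorem apply. ∎

Every symmetric matrix has a unique rank-one decomposition
$$W=\sum_{0\le i<j\le n}W_{[ij]}\,(e_i-e_j)(e_i-e_j)^T.$$
We call the scalars $W_{[ij]}$ its *branches*. For stable $W$, put $\|W\|=\max_{i<j}\sup_{\operatorname{Re}s>0}|W_{[ij]}(s)|$.

**Lemma 7.** If $W$ is stable and $\|W\|\le t$, then $tL+W$ is realizable.

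*Proof.* Each branch $t+W_{[ij]}$ is PR. Realize it between terminals $i$ and $j$, and superpose. ∎

**Proof that (a), (b) and (e) are equivalent.** Letting $\varepsilon\to0$ shows that (b) and (e) each imply (a).

Both $\varphi_\varepsilon$ and $1/\varphi_\varepsilon$ are PR. Replacing each element $cs^k$ by a two-terminal network of admittance $c\varphi_\varepsilon^k$ shows that $W\circ\varphi_\varepsilon$ is realizable whenever $W$ is.

In the disc coordinate $w=(s-1)/(s+1)$, the map $\varphi_\varepsilon$ is multiplication by $(1-\varepsilon)/(1+\varepsilon)$. So it sends the closed half-plane, including $\infty$, into a compact subset of the open half-plane.

Assume (a), with realizable $W_\nu\to Y$. By Lemma 6, the matrix $(Y-W_\nu)\circ\varphi_\varepsilon$ is stable and its norm tends to $0$. For large $\nu$, Lemma 7 therefore realizes the bracket in
$$Y\circ\varphi_\varepsilon+\varepsilon L=W_\nu\circ\varphi_\varepsilon+\big[\varepsilon L+(Y-W_\nu)\circ\varphi_\varepsilon\big].$$
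This proves (b).

If $Y$ is stable, it is continuous on the closed disc, so $\|Y-Y\circ\varphi_\delta\|\to0$ as $\delta\to0$. Choose $\delta$, and then $\nu$, so that $\|Y-W_\nu\circ\varphi_\delta\|\le\varepsilon$. Lemma 7 and superposition give (e). ∎

## 4. Compression by rank-one gadgets

Let $b$ be the centred cubic B-spline. It is $C^2$, vanishes outside $(-2,2)$, and satisfies
$$0\le b\le1,\qquad |b'|\le1,\qquad |b''|\le2,\qquad \sum_{l\in\mathbb Z}b(t-l)=1.$$
For $f:\Gamma\to\mathbb R$, define
$$\rho(x)=\prod_{l=1}^N\frac h\eta\, b\Big(\frac{x^{(l)}}{\eta}\Big),\qquad \tilde f(x)=\sum_{p\in\Gamma}\rho(x-p)f(p),$$
where the $x^{(l)}$ are the scalar coordinates of $x$.

Since $\eta/h$ is an integer, the weights $\rho(x-p)$ sum to $1$ for $x\in[-\frac12,\frac32]^N$. For such $x$, the value $\tilde f(x)$ is an average of $f$ over $B(x)$.

**Lemma 8 (the gadget).** For all $x,x'\in[0,1]^N$ there is a resistor network on $\Gamma$ whose energy $Q_{x,x'}$ satisfies
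$$Q_{x,x'}(f)\ge\big(\tilde f(x')-\tilde f(x)\big)^2\quad\text{for all } f,\tag{8}$$
$$Q_{x,x'}(p\mapsto a\cdot p)\le\big(a\cdot(x'-x)\big)^2+3\eta|a|^2|x'-x|^2\quad\text{for all }a\in\mathbb R^N.\tag{9}$$
The network is connected if $x\ne x'$.

*Proof.* If $x=x'$, take $Q_{x,x'}=0$. Otherwise write $x'-x=\ell d$ with $\ell>0$ and $|d|=1$. Let $\bar f$ be the mean of $f$. Its variance
$$V(f)=\frac1{|\Gamma|}\sum_p(f(p)-\bar f)^2=\frac1{|\Gamma|^2}\sum_{\{p,q\}}(f(p)-f(q))^2$$
is the energy of a complete graph.

*Derivative bounds.* Each first or second partial derivative of $\rho$ is bounded by $2(h/\eta)^N\eta^{-2}$. Also $\sum_p|f(p)-\bar f|\le(3/h)^NV(f)^{1/2}$. Subtracting $\bar f$ before differentiating gives, on $[-\frac12,\frac32]^N$,
$$|\nabla\tilde f|,\ \|\nabla^2\tilde f\|_{\rm op}\le M\,V(f)^{1/2},\qquad M=2N3^N\eta^{-N-2}.$$
Put $r=\sqrt h=\eta^{2N+4}$. Since $2\sqrt8\,N^{3/2}3^N\le6^{N+1}\le\eta^{-N-1}$, we have
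$$\sqrt{8N}\,Mr\le\eta.\tag{10}$$

*Replacing the direction by a lattice vector.* Round each coordinate of $rd$ toward zero to obtain $z\in h\mathbb Z^N$. Then $|z|\le r$ and $|z/r-d|\le\sqrt N\,r$. For $\xi\in[0,1]^N$, Taylor's formula gives
$$\Big|\partial_d\tilde f(\xi)-\frac{\tilde f(\xi+z)-\tilde f(\xi)}r\Big|\le2\sqrt N\,rM\,V(f)^{1/2}.$$
Moreover,
$$\tilde f(\xi+z)-\tilde f(\xi)=\sum_p\rho(\xi-p)\big(f(p+z)-f(p)\big),$$
and both $p$ and $p+z$ lie in $\Gamma$ whenever the weight is nonzero.

Now use $(A+B)^2\le(1+\eta)A^2+(2/\eta)B^2$, Jensen's inequality and (10). They give
$$(\partial_d\tilde f(\xi))^2\le\frac{1+\eta}{r^2}\sum_p\rho(\xi-p)\big(f(p+z)-f(p)\big)^2+\eta V(f)=:P_\xi(f).$$

*The network.* Define
$$Q_{x,x'}=\ell^2\int_0^1P_{x+t(x'-x)}\,dt.$$
This is a combination of all the squares $(f(p)-f(q))^2$ with positive coefficients, so it is the energy of a connected resistor network. Cauchy–Schwarz along the segment gives (8).

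For $f(p)=a\cdot p$ we have $V(f)\le|a|^2$ and $(a\cdot z/r)^2\le|a|^2$. We also have
$$(a\cdot z/r)^2-(a\cdot d)^2\le2\sqrt N\,r|a|^2\le\eta|a|^2.$$
Hence $P_\xi(f)\le(a\cdot d)^2+3\eta|a|^2$, which gives (9). ∎

**Proof of (a)⇒(d).** Take any network, with admittance $W$. Place node $v$ at the point $X(v)\in[0,1]^N$ given by
$$X_{j,i}(v)=H_i(s_j)(v).\tag{11}$$
Terminal $i$ then sits at $t_i$. Replace each edge by its gadget, built from elements of the same kind as that edge, and superpose:
$$E^c_s=\sum_{e=vv'}y_e(s)\,Q_{X(v),X(v')}.\tag{12}$$

If $f\in\mathcal F$, then $\tilde f\circ X$ has terminal values $0$ and $u(f)$. By (8) and (2),
$$E^c_s(f)\ge E_s(\tilde f\circ X)\ge u(f)^TW(s)u(f).$$

All the $s_j$ lie in $[1,2]$, so $E_{s_j}\le2E_{s_l}$ and $W(s_l)\preceq2W(s_j)$. Therefore
$$\sum_ey_e(s_j)|\Delta_eX|^2=\sum_{l,i}E_{s_j}(H_i(s_l))\le4m\operatorname{tr}W(s_j).$$
The Lipschitz constant of $\psi$ is $(1-4\eta)^{-1}$. Applying (9) to the coordinate functions gives
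$$\sum_iE^c_{s_j}(\chi_{ji})\le\frac{1+12N\eta}{(1-4\eta)^2}\operatorname{tr}W(s_j)\le\big(1+\tfrac1m\big)\operatorname{tr}W(s_j).$$
If $W$ is close enough to $Y$ at $s_1,\dots,s_m$, then (5) and (6) follow. ∎

**Proof of (d)⇒(a).** A solution of $\mathrm{LMI}_m(Y)$ defines a network on $\Gamma$. Contract each $B(t_i)$ to a terminal $i$, and let $W_m$ be the resulting admittance.

By (2) and (5), the matrix $W_m(s_j)-Y(s_j)+I/m$ is positive semidefinite for $j\le m$. By (2) and (6), its trace is at most $(\operatorname{tr}Y(s_j)+n+1)/m$. Thus $W_m(s_j)\to Y(s_j)$ for each $j$, and Lemma 6 applies. This holds whichever solutions are chosen. ∎

## 5. The monotone inequalities are complete

Duality between webs under tension and expansive displacements appears in [3] and goes back to Michell [10]. Here one web must be in equilibrium at $m$ frequencies simultaneously.

Fix $m$. A *load* is a finitely supported map $\Omega\to\mathbb R^N$. Write $\mathbf 1_x\otimes f$ for the load $f$ applied at $x$. Let $\mathcal S$ be the space of loads supported on $\{t_0,\dots,t_n\}$. Let $\mathcal K$ be the convex cone generated by the *element loads*
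$$(\mathbf 1_x-\mathbf 1_{x'})\otimes\big(s_j^k(x_j-x'_j)\big)_{j\le m},\qquad x,x'\in\Omega,\ k=-1,0,1.$$
Linear functionals on loads correspond to maps $\Phi:\Omega\to\mathbb R^N$. Condition (4) says exactly that the functional is nonnegative on $\mathcal K$. The number $\langle\Phi,Y\rangle$ is its value on
$$\Lambda(Y)=\sum_{i=1}^n(\mathbf 1_{t_i}-\mathbf 1_{t_0})\otimes\big(Y(s_j)e_i\big)_{j\le m}\in\mathcal S .$$

**Proof of (a)⇒(c).** By continuity it suffices to treat the admittance of a network. Again by continuity, we may join each internal node to every terminal by a weak resistor. Then all the positions (11) lie in $\Omega$. By Kirchhoff's current law, the sum of the element loads, weighted by the $c_e$, is $\Lambda(Y)$. So $\Lambda(Y)\in\mathcal K$. ∎

For the converse, we show that any load can be carried to the terminals.

**Lemma 9.** Every load belongs to $\mathcal K+\mathcal S$.

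*Proof.* Call $x$ *anchored* if $\mathbf 1_x\otimes f\in\mathcal K+\mathcal S$ for all $f$. By scaling, it suffices to check this for all small $f$. The terminals are anchored, and unwanted loads at anchored points can always be cancelled.

Let $A\subset T^m$ be the interior of the set of anchored points. We prove that $A=T^m$.

*Step 1: $A$ contains $(p,\dots,p)$ for each $p\in T$.* Consider the $2m$ vectors
$$\Big(\frac{s_j}{s_j+l}\Big)_{j\le m},\qquad\Big(\frac l{s_j+l}\Big)_{j\le m},\qquad l=1,\dots,m.$$
They span $\mathbb R^m$, by Cauchy's determinant formula, and their sum is $(m,\dots,m)$. So the cone $P$ that they generate contains all positive constant vectors in its interior.

Each generator lists the values of the admittance of a resistor in series with a capacitor or an inductor. Put such a pair between $x\in T^m$ and $t_i$, with the middle node at its equilibrium position, which lies in $T^m$. Superposing such pairs gives
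$$(\mathbf 1_x-\mathbf 1_{t_i})\otimes\big(\beta_j(x_j-e_i)\big)_j\in\mathcal K\qquad\text{for all }\beta\in P.$$

Let $x$ be near $(p,\dots,p)$ and let $f$ be small. Let $\beta^0_j,\dots,\beta^n_j$ be the barycentric coordinates of $x_j-f_j$. Each vector $\beta^i$ is near a positive constant vector, so it lies in $P$. Since $\sum_i\beta^i_j(x_j-e_i)=f_j$, the point $x$ is anchored.

*Step 2: voltage dividers.* Let $u,v\in A$, $c>0$ and $k\in\{0,1\}$. Put
$$x_j=\frac{u_j+cs_j^kv_j}{1+cs_j^k}.$$
For small $f$, the point $u-f$ is anchored. Join $x$ to $u-f$ by a unit resistor, and to $v$ by the element $cs^k$. The resulting load at $x$ has components
$$(x_j-u_j+f_j)+cs_j^k(x_j-v_j)=f_j.$$
So $x$ is anchored. Varying $u$ shows that $x\in A$.

*Step 3: density.* Step 2 with $k=0$ shows that $A$ is convex. With $k=c=1$, it shows that $A$ is closed under
$$(u,v)\mapsto\big((1-\theta_j)u_j+\theta_jv_j\big)_j,\qquad\theta_j=\frac{s_j}{1+s_j}.$$
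Start from the points of Step 1 and iterate this operation, as in de Casteljau's algorithm. It follows that $A$ contains
$$\Big(\sum_{l=0}^d\binom dl\theta_j^l(1-\theta_j)^{d-l}p_l\Big)_{j\le m}\qquad\text{for all } d\text{ and all }p_0,\dots,p_d\in T .$$
The $\theta_j$ are distinct, so these points are dense in $T^m$ by Bernstein's approximation theorem. An open convex set is the interior of its closure. Hence $A=T^m$. ∎

**Proof of (c)⇒(a).** An element of $\mathcal K\cap\mathcal S$ is a finite positive combination of element loads, so it defines a network with nodes in $\Omega$. The load vanishes away from the terminals. Hence the coordinate $x_{j,i}$ satisfies Kirchhoff's law at frequency $s_j$ and has the terminal values of $H_i$. The load is therefore $\Lambda(W)$, where $W$ is the admittance of this network.

Suppose that $\Lambda(Y)$ is not in the closure of $\mathcal K\cap\mathcal S$. Since $\mathcal S$ is finite-dimensional, some linear functional on $\mathcal S$ is nonnegative on $\mathcal K\cap\mathcal S$ and negative at $\Lambda(Y)$.

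The M. Riesz extension theorem states that such a functional extends to a linear functional nonnegative on $\mathcal K$, provided $\mathcal K+\mathcal S$ is the whole space. Lemma 9 supplies this hypothesis. We obtain a monotone $\Phi$ with $\langle\Phi,Y\rangle<0$, contradicting (c).

So, for each $m$, realizable matrices approximate $Y$ at $s_1,\dots,s_m$. A diagonal sequence and Lemma 6 give (a). This completes the proof of Theorem 1. ∎

**Proof of Theorem 2.** By Lemma 7, both matrices $\|Y\|L\pm Y$ are realizable. Hence $|\langle\Phi,Y\rangle|\le\|Y\|\langle\Phi,L\rangle$ for every monotone $\Phi$. The identity map is monotone and has $\langle\Phi,L\rangle>0$. It follows that $\mu$ is finite and $1$-Lipschitz, and that (c) is equivalent to $\mu(Y)\ge0$. This proves part 2.

Since $\mu(Y+tL)=\mu(Y)+t$, the closed set $\{\mu=0\}$ meets each line parallel to $L$ exactly once. Fubini's theorem gives part 4.

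If $\mu=\mu(Y)>0$, then $Y-\mu L$ satisfies (c). By (e), $Y-\frac\mu2L$ is realizable, and we add the resistors $\frac\mu2L$. Conversely, a realization with resistors between all pairs of terminals shows that $Y-\delta L$ is realizable for some $\delta>0$. Then $\mu(Y)\ge\delta$. This proves part 1.

For part 3, run the following stages for $m=2,3,\dots$. Each test is decidable by the Tarski–Seidenberg procedure [1].

* If $\mathrm{LMI}_m(Y)$ is infeasible, report that $Y$ is not approximable.
* For each $\delta,\varepsilon\in\{\frac12,\dots,\frac1m\}$, find an algebraic solution of $\mathrm{LMI}_m(Y-\delta L)$ if one exists. Let $W$ be the admittance of its network. If all branches of $Y-W\circ\varphi_\varepsilon$ are PR, realize them by the Bott–Duffin procedure and superpose them on a network for $W\circ\varphi_\varepsilon$. Output the result.

Any output is correct. If $\mu(Y)<0$, the first step eventually stops the algorithm.

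If $\mu(Y)>0$, fix reciprocals of integers $\delta<\mu(Y)$ and $\varepsilon$ with $\|Y-Y\circ\varphi_\varepsilon\|<\delta/2$. By the proof of (d)⇒(a), $W\to Y-\delta L$ locally uniformly as $m\to\infty$. Eventually $\|Y-W\circ\varphi_\varepsilon-\delta L\|<\delta$, and the second step succeeds.

Running the algorithm on $Y-tL$ for all rational $t$ in parallel gives upper and lower bounds that converge to $\mu(Y)$. ∎

## 6. The logarithmic constraint

We now construct an explicit nonlinear test field, analogous to the fan in a Michell truss [10]. It bounds sums of the form $\sum y_e|\Delta_ef\,\Delta_eg|$. Such sums also occur, for a different purpose, in the localization of electrical flows [14].

Fix $0<\alpha\le\beta$. For $x,y\ge0$, not both zero, let $\kappa$ be the ratio $x/y\in[0,\infty]$ truncated to $[\alpha,\beta]$. Define
$$\Psi(x,y)=\Big(\frac x\kappa+y\log\kappa,\ \ \kappa y-x\log\kappa\Big),\qquad\Psi(0,0)=0.$$

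**Lemma 10.** For $s>0$ and nonnegative functions $f,g$ on the nodes of a network,
$$2\sum_ey_e|\Delta_ef\,\Delta_eg|\le\sum_v\Psi\big(f(v),g(v)\big)\cdot\big(J_f(v),J_g(v)\big).$$

*Proof.* The derivatives of both components of $\Psi$ with respect to $\kappa$ vanish at $\kappa=x/y$. Hence $\Psi$ is continuous, and away from the origin it is $C^1$ with Jacobian
$$\begin{pmatrix}1/\kappa&\log\kappa\\-\log\kappa&\kappa\end{pmatrix}.$$
Integrating along a segment in the quadrant gives
$$\Delta\Psi\cdot(\Delta x,\Delta y)=\int_0^1\Big(\frac{(\Delta x)^2}{\kappa}+\kappa(\Delta y)^2\Big)dt\ge2|\Delta x\,\Delta y|.$$
Multiply by $y_e$, sum over the edges, and apply (1). ∎

**Proof of Theorem 3.** By Lemma 6 it suffices to treat a network. Differentiate $Y_{12}=E_s(H_1,H_2)$. The derivatives of the $H_i$ vanish at the terminals, so by (1) they contribute nothing. Thus
$$|sY'_{12}|=\Big|\sum_ek_ey_e\,\Delta_eH_1\,\Delta_eH_2\Big|\le\sum_ey_e|\Delta_eH_1\,\Delta_eH_2|.$$

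Put $G=-Y_{12}$. The maximum principle gives $0<G\le\min(Y_{11},Y_{22})$. Apply Lemma 10 to $H_1,H_2$. Only terminals $1$ and $2$ contribute, and they sit at $(1,0)$ and $(0,1)$. We get
$$2|sY_{12}'|\le\frac{Y_{11}}\beta+G\log\beta+\alpha Y_{22}-G\log\alpha .$$
The choice $\beta=Y_{11}/G$, $\alpha=G/Y_{22}$ gives (7).

For sharpness, fix $\gamma>0$ and put $\sigma=1/s$. Take a ladder of $\nu$ sections, each with series impedance $\gamma\sigma/\nu$ and shunt admittance $\gamma\sigma/\nu$. Add a series impedance $\sigma$ at each end. As $\nu\to\infty$, the chain matrix tends to
$$\begin{pmatrix}1&\sigma\\0&1\end{pmatrix}\begin{pmatrix}\cosh\gamma\sigma&\sinh\gamma\sigma\\\sinh\gamma\sigma&\cosh\gamma\sigma\end{pmatrix}\begin{pmatrix}1&\sigma\\0&1\end{pmatrix}.$$
In the limit, $Y_{12}=-1/B$ and $Y_{11}=Y_{22}=A/B$, where
$$A=\cosh\gamma\sigma+\sigma\sinh\gamma\sigma,\qquad B=2\sigma\cosh\gamma\sigma+(1+\sigma^2)\sinh\gamma\sigma .$$
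At $s=1$ we have $A=e^\gamma$, $B=2e^\gamma$ and $dB/d\sigma=2(1+\gamma)e^\gamma$. So both sides of (7) tend to $1+\gamma$. A single series capacitor covers the case $\gamma=0$. ∎

We also need a version for two-ports with no common terminal.

**Lemma 11.** Suppose that a two-port satisfies $Z_{12}>0$ and $D:=Z_{11}-Z_{12}>0$ at some $s>0$. Then, at that point,
$$\frac{|sD'|}D\le1+\log\Big(\frac{7Z_{11}}D\sqrt{\frac{Z_{22}}{Z_{12}}}\Big).\tag{13}$$

*Proof.* Let the ports be $(a,b)$ and $(c,d)$. Write $R$ for effective resistance at $s$, which satisfies the triangle inequality. Let $x,p,q$ be the potentials of unit currents from $a$ to $b$, from $a$ to $c$, and from $d$ to $b$, respectively.

The potential of a unit current from $c$ to $d$ is $x-p-q$. Hence $D=E_s(x,p+q)=D_1+D_2$, where
$$D_1=x(a)-x(c)\ge0,\qquad D_2=x(d)-x(b)\ge0 .$$
Differentiating the inverse of the grounded Laplacian gives
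$$sD'=-\sum_ek_ey_e\,\Delta_ex\,(\Delta_ep+\Delta_eq).$$

Apply Lemma 10 to $x(a)-x$ and $p(a)-p$. By reciprocity, $p(a)-p(b)=D_1$, so the right side is $\Psi_1(Z_{11},D_1)+\Psi_2(D_1,R_{ac})$. Taking $\beta=Z_{11}/D_1\ge1$ and $\alpha=D_1/R_{ac}\le1$ gives
$$\sum_ey_e|\Delta_ex\,\Delta_ep|\le D_1\Big(1+\log\frac{\sqrt{Z_{11}R_{ac}}}{D_1}\Big).\tag{14}$$
If $D_1=0$, letting $\alpha\to0$ and $\beta\to\infty$ shows that the sum is $0$. In the same way, the functions $x-x(b)$ and $q-q(b)$ give (14) with $q,D_2,R_{bd}$ in place of $p,D_1,R_{ac}$.

We claim that
$$R_{ac},\ R_{bd}\le10\,Z_{11}Z_{22}/Z_{12}.\tag{15}$$
Since $Z_{12}\le\min(Z_{11},Z_{22})$, we have $Z_{11}+Z_{22}\le2Z_{11}Z_{22}/Z_{12}$. If the ports share a node, the triangle inequality now proves (15).

Otherwise, eliminate all nodes except $a,b,c,d$ by star–mesh transformations at this value of $s$. Let $C$ be the total conductance between $\{a,b\}$ and $\{c,d\}$, and let $C'$ be the conductance of the edge $cd$. Kirchhoff's law for $x$ at $c$ gives $C'Z_{12}\le CZ_{11}$. Dirichlet's principle, applied to the indicator of $c$, gives
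$$1/Z_{22}\le C'+C\le2CZ_{11}/Z_{12}.$$
So one of the four cross edges has resistance at most $4/C\le8Z_{11}Z_{22}/Z_{12}$. The triangle inequality gives (15).

Finally, insert (15) into the two bounds (14) and add them. The function $t\mapsto t(1+\log(K/t))$ is concave for each $K>0$, and $2\sqrt{10}<7$. This gives (13). ∎

## 7. Proof of Theorem 4

The branches of $Y_{\lambda,\varepsilon}$ are $\lambda$, $\lambda$ and $g$, which are positive for $s>0$. In the right half-plane, $\operatorname{Re}g\ge-1$, so $\det\operatorname{Re}Y_{\lambda,\varepsilon}=\lambda(\lambda+2\operatorname{Re}g)>0$. Hence the matrix is PR. Its only pole is a double pole at $-1$ in one diagonal entry, so it is stable and has McMillan degree two.

**The lower bound.** The inverse is
$$Z=\frac1{\lambda(\lambda+2g)}\begin{pmatrix}\lambda+g&\lambda\\\lambda&2\lambda\end{pmatrix},\qquad D=Z_{11}-Z_{12}=\frac g{\lambda(\lambda+2g)}.$$
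If $Z$ is approximable by two-ports, it satisfies (13), by Lemma 6.

With $w=(s-1)/(s+1)$ we have $sg'=w(1-w^2)$. At the point where $w=\varepsilon$, we have $g=2\varepsilon^2\le\frac12$, and so
$$\frac{sD'}D=\frac{1-\varepsilon^2}{2\varepsilon}\cdot\frac\lambda{\lambda+2g}\ge\frac1{4\varepsilon}.$$
The argument of the logarithm in (13) is $7\sqrt2\,(\lambda+g)/g\le6\lambda/\varepsilon^2$. Therefore $\lambda\ge\varepsilon^2e^{1/(4\varepsilon)}/(6e)$, and $6e<20$.

**Realizability for large $\lambda$.** We split the transfer admittance into monomials, as Fialkow and Gerst do [7]. Take as reference terminal the one shared by the two branches $\lambda$. The target matrix becomes
$$\begin{pmatrix}\lambda+g&-g\\-g&\lambda+g\end{pmatrix}.$$
In the variable $\theta=s/(1+s)$, the function $g=\varepsilon^2+(2\theta-1)^2$ is a polynomial that is strictly positive on $[0,1]$. By the Bernstein–Pólya theorem on positive polynomials, for some $d\ge1$,
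$$g=\sum_{l=0}^dc_l\,\theta^l(1-\theta)^{d-l},\qquad c_l\ge0 .$$

For $\zeta=\theta$ or $\zeta=1-\theta$, consider a section with series impedance $1-\zeta$ followed by shunt admittance $1/\zeta-1$. Both functions are PR. When loaded by a unit resistor, the section has input impedance $1$ and voltage ratio $\zeta$.

Starting at the first terminal, cascade $l$ sections with $\zeta=\theta$ and $d-l$ sections with $\zeta=1-\theta$. Join the last node to the second terminal by a unit resistor. This network has admittance entries
$$W^{(l)}_{11}=1,\qquad W^{(l)}_{12}=-\theta^l(1-\theta)^{d-l},\qquad W^{(l)}_{22}=\frac1{1+z},$$
where $z$ is the PR impedance seen looking back into the ladder. In particular, $|W^{(l)}_{22}|\le1$ in the right half-plane.

The superposition $W=\sum c_lW^{(l)}$ has $W_{12}=-g$ and $|W_{ii}|\le\sum c_l$. If $\lambda\ge1+\sum c_l$, the two functions $\lambda+g-W_{ii}$ are PR. Adding them as shunts realizes the target exactly.

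**The conclusion.** Consider any one of the four properties: realizable or approximable, with three terminals or as a two-port. For two-ports, the property refers to $Y_{\lambda,\varepsilon}^{-1}$. Each property follows from three-terminal realizability, and each implies two-port approximability.

Let $\lambda_*(\varepsilon)$ be the infimum of the $\lambda\ge3$ for which the property holds. We have shown that
$$\tfrac1{20}\,\varepsilon^2e^{1/(4\varepsilon)}\le\lambda_*(\varepsilon)<\infty .$$
The numerator and denominator coefficients of the matrix, and of its inverse, are polynomials in $(\lambda,\varepsilon)$. If the property were semialgebraic, then $\lambda_*$ would be a semialgebraic function, by Tarski–Seidenberg. Such a function is bounded by a power of $1/\varepsilon$ near $0$ [1, §2.6]. This is a contradiction.

For $n>2$, use $Y_{\lambda,\varepsilon}\oplus I_{n-2}$. It is realizable for large $\lambda$. The lower bound persists, because the leading $2\times2$ block of an $n$-port impedance is a two-port impedance. ∎

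## 8. Proof of Theorem 5

**The size bound.** The stated condition implies approximability by Lemma 6.

For the converse, take any $n$-port whose impedance $W$ satisfies $W_{ii}(s_j)\le1$ for $j\le m$. It suffices to compress it to $|\Gamma|$ nodes with error at most $1/(4m)$. We may assume $W\ne0$.

Let $X_{j,i}$ be the potential at $s_j$ of a unit current through port $i$, normalized to vanish at $b_i$. By the maximum principle, $X$ takes values in $[0,1]^N$. Form the connected network (12). For each of the $2n$ port nodes $v$, contract $B(X(v))$ to one node, which replaces $v$. Overlapping boxes merge. Call the new impedance $\widehat W$.

If $f$ is constant on each box, then $\tilde f\circ X$ has the same port values as $f$. By (8), it has no larger energy. So (3) gives $\widehat W(s_j)\preceq W(s_j)$.

Now fix $i$ and $j$. Let $\omega:\mathbb R\to\mathbb R$ be continuous and piecewise linear, with slope $0$ within $2\eta$ of the $2n$ port values of $X_{j,i}$ and slope $1$ elsewhere. Then $f(p)=\omega(p_{j,i})$ is constant on each box, and its voltage across port $i$ is at least $W_{ii}(s_j)-8n\eta$.

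Since $\sum_ey_e(s_j)|\Delta_eX|^2\le2N$, inequality (9) bounds the energy of $f$ by $W_{ii}(s_j)+6N\eta$. By (3),
$$\widehat W_{ii}(s_j)\ge W_{ii}(s_j)-22N\eta .$$
Thus $W(s_j)-\widehat W(s_j)$ is positive semidefinite with trace at most $22nN\eta\le1/(4m)$, as required.

**The algorithm.** After parallel elements of the same kind are merged, the networks with a bounded number of nodes form finitely many semialgebraic families. So Tarski–Seidenberg decides the condition at each level $m$. It also decides exact realizability with a given number of nodes. Run both searches in parallel. They halt on every realizable input and on every non-approximable input.

The non-approximable stable matrices form an open set, by Lemma 6 and a diagonal argument. It remains to show that each approximable stable $Z$ is a uniform limit of interior points of the realizable set.

As in Section 3, some realizable impedance of the form $W\circ\varphi_\varepsilon$ is uniformly close to $Z$. Attach a new lead of small resistance $r$ to each end of each port. The $2n$ terminals are now distinct, and the impedance is
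$$Z_1=W\circ\varphi_\varepsilon+2rI=P^TY^{-1}P .$$
Here $Y$ is the $(2n-1)\times(2n-1)$ terminal admittance, and $P$ is the constant incidence matrix of the ports.

The matrix $Y$ is the admittance of a connected network composed with $\varphi_\varepsilon$, so $Y$ and $Y^{-1}$ are stable. The matrix $Z_1^{-1}$ is stable because $\operatorname{Re}Z_1\succeq2rI$. Hence, for small $\delta>0$, the matrix $Z_2=P^T(Y+\delta L)^{-1}P$ is close to $Z_1$ and has a stable inverse. Here $L$ is taken on the $2n$ terminals.

Let $Z_3$ be any stable matrix close enough to $Z_2$. Then $F=Z_3^{-1}-Z_2^{-1}$ is stable and $\|PFP^T\|<\delta$. By Lemma 7 and superposition, $Y+\delta L+PFP^T$ is realizable by a connected network. By the Woodbury identity, its port impedance is $(Z_2^{-1}+F)^{-1}=Z_3$. So $Z_2$ is an interior point of the realizable set. ∎

## References

1. J. Bochnak, M. Coste, M.-F. Roy, *Real Algebraic Geometry*, Springer, 1998.
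2. R. Bott, R. J. Duffin, Impedance synthesis without use of transformers, *J. Appl. Phys.* 20 (1949), 816.
3. G. Bouchitté, O. Mattei, G. W. Milton, P. Seppecher, On the forces that cable webs under tension can support and how to design cable webs to channel stresses, arXiv:1810.12421.
4. O. Brune, Synthesis of a finite two-terminal network whose driving-point impedance is a prescribed function of frequency, *J. Math. and Phys.* 10 (1931).
5. M. Camar-Eddine, P. Seppecher, Determination of the closure of the set of elasticity functionals, *Arch. Ration. Mech. Anal.* 170 (2003).
6. I. Cederbaum, Conditions for the impedance and admittance matrices of n-ports without ideal transformers, *Proc. IEE* 105C (1958).
7. A. Fialkow, I. Gerst, The transfer function of networks without mutual reactance, *Quart. Appl. Math.* 12 (1954).
8. F. Guevara Vasquez, G. W. Milton, D. Onofrei, Complete characterization and synthesis of the response function of elastodynamic networks, *J. Elasticity* 102 (2011); arXiv:0911.1501.
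9. H. M. Lucal, Synthesis of three-terminal RC networks, *IRE Trans. Circuit Theory* 2 (1955).
10. A. G. M. Michell, The limits of economy of material in frame-structures, *Phil. Mag.* 8 (1904).
11. G. W. Milton, P. Seppecher, Realizable response matrices of multiterminal electrical, acoustic, and elastodynamic networks at a given frequency, *Proc. R. Soc. A* 464 (2008); arXiv:0712.1066.
12. R. W. Newcomb, *Linear Multiport Synthesis*, McGraw-Hill, 1966.
13. G. Rote, Characterization of the response maps of alternating-current networks, arXiv:1904.02031.
14. A. Schild, S. Rao, N. Srivastava, Localization of electrical flows, *Proc. SODA*, 2018.
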